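\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\title{Discrete Homology and the Type of a Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Discrete Homotopy Theory, Coarse Geometry, Metric Type}
\subjclass[2020]{Primary: 55N35, 51F30, Secondary: 46B85, 55N31}

\begin{document}
\maketitle

\begin{abstract}
We determine how well the discrete homology of a metric space approximates classical homology. In dimension $n$ the two theories agree up to a change of scale. The necessary change is sublinear in $n$ exactly when the space does not contain the Hamming cubes with uniformly bounded distortion. For an infinite-dimensional Banach space, its exponent is the reciprocal of the supremal Rademacher type. We prove a discretization theorem in every dimension: a sample of a manifold of reach $\tau$ recovers its $n$-th homology and homotopy groups at scales of order $\tau/\sqrt n$. The order is optimal, since the fundamental class of the unit $n$-sphere dies exactly at scale $2/\sqrt{n+1}$. Finally, we identify the limits of the theory at small and large scales, and prove a coarse Mayer--Vietoris theorem.
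\end{abstract}

\section{Introduction}

Discrete homotopy theory studies a graph by mapping grids into it \cite{BKLW,BBLL}. Barcelo, Capraro and White \cite{BCW} extended it to metric spaces and introduced the matching homology groups $DH_{n,r}(X)$, built from $r$-Lipschitz maps of Hamming cubes into $X$. These groups are now used in data analysis \cite{KK}. The paper \cite{BCW} closes with five problems. The first, a Hurewicz theorem in all dimensions, was solved by Carranza and Kapulkin \cite{CK1}. The second and third ask whether the discrete groups recover the classical ones at small scales. The last two concern large scales.

The comparisons known to us rest on the fact that an $n$-cube at scale $r$ has diameter at most $nr$. This is how the Mayer--Vietoris sequence is obtained in \cite{BGJW}. It is also how Carranza and Kapulkin \cite{CK2} realize every homotopy $n$-type by a graph, after subdividing at least $n+2$ times; see also Wille \cite{Wi}. These arguments lose a factor linear in the dimension.

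Is this loss real, and on what does it depend? We show that the relevant quantity is the mean length of the diagonals of a cube. Let $\lambda_X(n,r)$ be its supremum over all $n$-cubes in $X$ at scale $r$. If $X$ lies in a normed space, let $X^\delta$ be its open $\delta$-neighborhood.

\begin{theorem}[Theorem \ref{th:comparison}]
There are homomorphisms
\[
DH_{n,r}(X)\to H_n(X^\delta)\quad\text{for }\delta>\lambda_X(n+1,r),\qquad
H_n(X^\delta)\to DH_{n,s}(X)\quad\text{for }s>2\delta,
\]
which interleave the two theories. The same holds for homotopy groups.
\end{theorem}

The growth of $\lambda_X$ is the subject of the theory of metric type \cite{En,BMW}. We measure the discrepancy between the two homology theories on subsets of $X$ by a number $\ell_X(n)$, the \emph{loss} (Definition \ref{def:loss}). It turns out that type governs the loss from both sides.

\begin{theorem}[Theorem \ref{th:type}]
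If the Hamming cubes embed in $X$ with uniformly bounded distortion, then $\ell_X(n)$ grows linearly. Otherwise $\ell_X(n)=O(n^\alpha)$ for some $\alpha<1$. If $X$ is an infinite-dimensional Banach space and $p$ is the supremum of its Rademacher types, then $\ell_X(n)=n^{1/p+o(1)}$.
\end{theorem}

Then we turn to the second problem of \cite{BCW}. For Vietoris--Rips and \v Cech complexes, the reconstruction of a manifold is due to Hausmann \cite{Ha}, Latschev \cite{La}, and Niyogi, Smale and Weinberger \cite{NSW}. We obtain the following discrete counterpart.

\begin{theorem}[Theorem \ref{th:discretization} and Example \ref{ex:double}]\label{th:intro3}
Let $M\subset\R^D$ be a compact set of reach at least $\tau$, and let $X\subset M$ be $r/4$-dense. If $1\le n<\tau^2/r^2-1$, then the image of $DH_{n,r}(X)\to DH_{n,2r}(X)$ is isomorphic to $H_n(M)$. The corresponding image for discrete homotopy groups is isomorphic to $\pi_n(M)$.
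\end{theorem}

The range is quadratic in $1/r$, and it does not involve $D$ or the dimension of $M$. The theorem concerns arbitrary samples and two scales, whereas \cite{CK2} concerns specially constructed graphs and a single scale. The quadratic range cannot be enlarged by more than a constant factor:

\begin{theorem}[Theorem \ref{th:sphere}]
The fundamental class of the unit sphere $S^n\subset\R^{n+1}$ is non-zero in $DH_{n,r}(S^n)$ if and only if $r<2/\sqrt{n+1}$.
\end{theorem}

This threshold is the edge length of the inscribed cube. For Vietoris--Rips complexes the threshold is the edge length of the inscribed regular simplex, which exceeds $\sqrt2$; this is Katz's computation of the filling radius \cite{Ka,LMO}.

The comparison theorem also settles the third and fourth problems of \cite{BCW}, the third for compact spaces, and part of the fifth.

\begin{theorem}[Corollaries \ref{cor:small} and \ref{cor:coarse}]
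For a compact metric space, the inverse limits of the discrete groups as $r\to0$ are the \v Cech homology groups and the shape groups. The coarse homology theory of \cite{BCW} has Mayer--Vietoris sequences, and on finitely generated groups it detects the properties $FP_m$.
\end{theorem}

Section \ref{se:definitions} fixes notation and defines a map from the classical groups to the discrete ones. In Section \ref{se:comparison} we construct a map in the other direction and compare the two. Section \ref{se:discretization} contains the discretization theorem. In Section \ref{se:lattices} we use holes in lattices to prove the lower bounds. Limits of scales are treated in Section \ref{se:limits}, and the last section lists the questions that we leave open.

\section{Discrete groups and classical groups}\label{se:definitions}

Let $X$ be a metric space and $r>0$. We give $Q_n=\{0,1\}^n$, $\Z^n$ and their subsets the $\ell^1$-metric.

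\begin{definition}
An \emph{$(n,r)$-cube} in $X$ is an $r$-Lipschitz map $\sigma:Q_n\to X$. It is \emph{degenerate} if it does not depend on some coordinate. The group of \emph{$(n,r)$-chains} is the free abelian group on the $(n,r)$-cubes, modulo the degenerate ones. The boundary is
\[
\partial\sigma=\sum_{i=1}^n(-1)^i\big(\sigma|_{a_i=0}-\sigma|_{a_i=1}\big),
\]
and the homology of this complex is $DH_{n,r}(X)$.
\end{definition}

\begin{definition}
Let $p\in X$ and $n\ge1$. The group $A_{n,r}(X,p)$ consists of the $r$-Lipschitz maps $\Z^n\to X$ which equal $p$ outside a finite set, modulo homotopy. A homotopy is an $r$-Lipschitz map $\Z^n\times\{0,\dots,m\}\to X$ which equals $p$ outside a finite set. The product is juxtaposition.
\end{definition}

Suppose that $\pi:X\to Y$ takes points at distance at most $r$ to points at distance at most $s$. Then $\pi$ induces a map $\pi_*$ from the groups at scale $r$ to the groups at scale $s$. Two such maps at distance at most $s$ from each other are homotopic in one step, so they induce the same homomorphism (for $A_{n,r}$ we require them to agree at $p$). Maps induced by inclusions and by increasing the scale are called \emph{canonical}.

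We compute singular homology with singular cubes $[0,1]^n\to X$, modulo degenerate cubes. We use two facts from \cite[Chapter VII]{Ma}. Halving every side of every cube does not change a homology class. Also, for each $\eta>0$, the cubes whose images have diameter at most $\eta$ suffice to compute homology. Restricting such cubes to their vertices is a chain map, and for $\eta\le r$ it gives a homomorphism
\[
\iota_r:H_n(X)\to DH_{n,r}(X)
\]
which does not depend on $\eta$.

Similarly, represent a class in $\pi_n(X,p)$ by a continuous map $g:\R^n\to X$ equal to $p$ outside a compact set. For small $c>0$, the map $a\mapsto g(ca)$ is $r$-Lipschitz on $\Z^n$. By uniform continuity, its class is unchanged if we vary $c$, or deform $g$, in small steps. This defines $\iota_r:\pi_n(X,p)\to A_{n,r}(X,p)$.

In both cases $\iota_r$ commutes with canonical maps, and $\varphi_*\iota_r=\iota_{Lr}\varphi_*$ for every $L$-Lipschitz map $\varphi$.

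Every metric space $X$ embeds isometrically in $\ell^\infty(X)$, by $x\mapsto d(x,\cdot)-d(x_0,\cdot)$. There, finitely many open balls of radius $\delta$ meet as soon as they meet pairwise. By the nerve theorem, $X^\delta$ is then homotopy equivalent to the Vietoris--Rips complex of finite subsets of diameter less than $2\delta$, compatibly with increasing $\delta$; see \cite{LMO}.

\section{The comparison theorem}\label{se:comparison}

In this section $X$ is a subset of a normed space $E$. For $y\in[0,1]^n$, let $\mu_y$ be the probability measure on $Q_n$ under which the coordinates are independent and the $i$-th has mean $y_i$.

\begin{definition}
The \emph{multilinear extension} of an $(n,r)$-cube $\sigma$ is the singular cube
\[
\hat\sigma(y)=\sum_{a\in Q_n}\mu_y(a)\,\sigma(a).
\]
\end{definition}

The map $\hat\sigma$ is affine in each variable, with a slope which is an average of edge vectors of $\sigma$. Hence it is $r$-Lipschitz in each variable. Extension commutes with taking faces and preserves degeneracy. In particular, a map $f$ defined on a grid extends, cube by cube, to a continuous map $\hat f$.

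So if $U\subset E$ contains the image of $\hat\sigma$ for every $(n+1,r)$-cube $\sigma$ in $X$, we obtain homomorphisms
\[
\Phi:DH_{n,r}(X)\to H_n(U),\qquad \Phi:A_{n,r}(X,p)\to\pi_n(U,p).
\]

Our first lemma says that passing to the extension and sampling it again costs nothing in scale.

\begin{lemma}\label{lem:slide}
Let $z$ be an $(n,r)$-cycle in $E$, and let $U$ contain the images of the extensions of its cubes. Then $\iota_r[\hat z]=[z]$ in $DH_{n,r}(U)$. Likewise, if $f$ represents an element of $A_{n,r}(E,p)$ and $U$ contains the image of $\hat f$, then $\iota_r[\hat f]=[f]$ in $A_{n,r}(U,p)$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. Fix a power of two $m\ge n$. For $t\in\{0,\dots,n\}$ and $i\in\{0,\dots,m\}$, put
\[
u_t(i)=\Big(1-\frac tn\Big)\frac im+\frac tn\min(i,1).
\]
Then $u_t(0)=0$ and $u_t(m)=1$. Moreover $|u_t(i+1)-u_t(i)|\le1$ and $|u_{t+1}(i)-u_t(i)|\le1/n$. Therefore, for a $(k,r)$-cube $\sigma$ with $k\le n$, the map
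\[
G_\sigma(t,i_1,\dots,i_k)=\hat\sigma\big(u_t(i_1),\dots,u_t(i_k)\big)
\]
is $r$-Lipschitz on $\{0,\dots,n\}\times\{0,\dots,m\}^k$. Let $P\sigma$ be the sum of its unit cubes.

If $\sigma$ is degenerate, then $P\sigma=0$. On the sides $i_j=0$ and $i_j=m$, the map $G_\sigma$ is the map associated with the corresponding face of $\sigma$. Since interior faces cancel and $\partial z=0$, the chain $\partial Pz$ is, up to sign, the difference between the layers $t=n$ and $t=0$.

The layer $t=n$ consists of $z$ and degenerate cubes. The layer $t=0$ is obtained by cutting each cube of $\hat z$ into $m^n$ pieces, of diameter at most $nr/m\le r$, and restricting to vertices. It represents $\iota_r[\hat z]$.

For homotopy groups, the maps $a\mapsto\hat f(ca)$ are $r$-Lipschitz for all $c\in(0,1]$. Lowering $c$ from $1$ in small steps gives a homotopy from $f$ to a representative of $\iota_r[\hat f]$.
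\end{proof}

The next lemma treats the opposite composite.

\begin{lemma}\label{lem:segment}
Let $X\subset W\subset E$. Let $\pi:W\to X$ be a map, not necessarily continuous, which fixes $X$ and moves points by at most $\delta$. Let $0<\eta\le s-2\delta$. Suppose that, for every $(n+1,s)$-cube $\sigma$ in $X$, every point $\hat\sigma(y)$ is within $\kappa$ of a vertex of $\sigma$. If $\delta'>\max(\delta,\kappa)$, then
\[
\Phi\,\pi_*\,\iota_\eta:H_n(W)\to H_n(X^{\delta'})
\]
is induced by the inclusion. The same holds for $\pi_n$.
\end{lemma}

\begin{proof}
Decreasing $\eta$ does not change the composite, so assume that $\delta+\eta<\delta'$. Let $T$ be a singular cube in $W$ of dimension at most $n$ and diameter at most $\eta$. Let $\sigma$ be the restriction of $\pi T$ to the vertices.

Given $y$, choose a vertex $b$ with $\|\hat\sigma(y)-\sigma(b)\|\le\kappa$. We also have $\|T(y)-\sigma(b)\|\le\delta+\eta$. Hence the segment from $T(y)$ to $\hat\sigma(y)$ lies in $X^{\delta'}$. These straight-line homotopies commute with faces and preserve degeneracy, so they form a chain homotopy. For $\pi_n$, apply them to the cubes of a fine grid.
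\end{proof}

It remains to locate the extension. Write $\bar a$ for the vertex of $Q_n$ opposite to $a$.

\begin{definition}
We set
\[
\lambda_X(n,r)=\sup_\sigma\ 2^{-n}\sum_{a\in Q_n}d\big(\sigma(a),\sigma(\bar a)\big),
\]
the supremum being taken over all $(n,r)$-cubes in $X$.
\end{definition}

This number depends only on the metric of $X$. It is non-decreasing in $n$, and it is at most $nr$.

\begin{theorem}\label{th:comparison}
For $\delta>\lambda_X(n+1,r)$ and $s>2\delta$ there are homomorphisms
\[
\Phi:DH_{n,r}(X)\to H_n(X^\delta),\qquad \Psi:H_n(X^\delta)\to DH_{n,s}(X).
\]
The map $\Psi$ is defined for all $\delta>0$. Both commute with increasing the scales, and:
\begin{enumerate}
\item $\Psi\Phi:DH_{n,r}(X)\to DH_{n,s}(X)$ is canonical if $s\ge2\delta+r$;
\item $\Phi\Psi:H_n(X^\delta)\to H_n(X^{\delta'})$ is canonical if $\delta'>\max\big(\delta,\lambda_X(n+1,s)\big)$.
\end{enumerate}
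For $n\ge1$, the same holds for $A_{n,r}(X,p)$ and $\pi_n(X^\delta,p)$.
\end{theorem}

\begin{proof}
\textbf{Step 1. Definition of $\Phi$.}
Let $\sigma$ be an $(n+1,r)$-cube, and let $a,b$ be independent vertices with law $\mu_y$. Condition on the set of coordinates where $a$ and $b$ differ, and on their common values elsewhere. In each coordinate the outcomes $(0,1)$ and $(1,0)$ are equally likely. So $a,b$ become a uniformly distributed pair of opposite vertices of a face. It follows that
\[
\E_b\|\hat\sigma(y)-\sigma(b)\|\le\E_{a,b}\|\sigma(a)-\sigma(b)\|\le\lambda_X(n+1,r).
\]
Thus $\hat\sigma(y)$ is within $\lambda_X(n+1,r)$ of some vertex of $\sigma$, and $\Phi$ is defined with $U=X^\delta$.

\medskip
\textbf{Step 2. Definition of $\Psi$.}
Choose $\pi:X^\delta\to X$ fixing $X$ and moving each point by less than $\delta$. Put $\Psi=\pi_*\iota_\eta$, with $0<\eta\le s-2\delta$. Two choices of $\pi$ are within $2\delta<s$ of each other, so they give the same map. Consequently $\Psi$ commutes with increasing the scales.

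\medskip
\textbf{Step 3. The composites.}
For (1), take $\eta=r$. By Lemma \ref{lem:slide}, $\iota_r\Phi$ is the canonical map $DH_{n,r}(X)\to DH_{n,r}(X^\delta)$, and $\pi$ fixes $X$. Statement (2) is Lemma \ref{lem:segment}, with $\kappa=\lambda_X(n+1,s)$ supplied by Step 1. All three steps apply equally to homotopy groups.
\end{proof}

\section{The discretization theorem in higher dimension}\label{se:discretization}

A compact set $M\subset\R^D$ has \emph{reach} at least $\tau$ if every $u\in M^\tau$ has a unique nearest point $Pu\in M$. Every closed smooth submanifold has positive reach. By \cite[Theorem 4.8]{Fe}, the map $P$ is $\tau/(\tau-\delta)$-Lipschitz on the closed $\delta$-neighborhood of $M$ for $\delta<\tau$, and
\begin{equation}\label{eq:federer}
\langle u-Pu,\,x-Pu\rangle\le\frac{\|u-Pu\|\,\|x-Pu\|^2}{2\tau}\qquad(u\in M^\tau,\ x\in M).
\end{equation}

The first estimate below is the Efron--Stein inequality. The second adapts a standard estimate for convex combinations near a set of positive reach; compare \cite{ALS}.

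\begin{lemma}\label{lem:variance}
Let $\sigma$ be an $(n+1,r)$-cube in $M$, and suppose that $\theta=(n+1)r^2/(4\tau^2)<1$. Then every point $\hat\sigma(y)$ is within $\tau\sqrt\theta$ of a vertex of $\sigma$, and within $\tau(1-\sqrt{1-\theta})$ of $M$.
\end{lemma}

\begin{proof}
Let $a$ have law $\mu_y$ and put $u=\hat\sigma(y)$. Reveal the coordinates of $a$ one at a time. The conditional expectations of $\sigma(a)$ form a martingale, whose increments are orthogonal. The $i$-th increment is $(a_i-y_i)$ times a vector of norm at most $r$, which depends only on the earlier coordinates. Hence
\[
\E\|\sigma(a)-u\|^2\le\sum_{i=1}^{n+1}y_i(1-y_i)r^2\le\theta\tau^2 .
\]
This proves the first claim and shows that $u\in M^\tau$.

Suppose that $d=\|u-Pu\|>0$, and put $c=Pu+\tau(u-Pu)/d$. By \eqref{eq:federer}, $\|x-c\|\ge\tau$ for all $x\in M$. Therefore
\[
\tau^2\le\E\|\sigma(a)-c\|^2=\E\|\sigma(a)-u\|^2+(\tau-d)^2\le\theta\tau^2+(\tau-d)^2,
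\]
which gives the second claim.
\end{proof}

Let $X\subset M$ be $\varepsilon$-dense, where $\varepsilon\ge0$. Choose $\rho:M\to X$ fixing $X$ and moving points by at most $\varepsilon$. For $r>2\varepsilon$ put
\[
j_r=\rho_*\iota_{r-2\varepsilon}:H_n(M)\to DH_{n,r}(X).
\]

\begin{theorem}\label{th:discretization}
Let $n\ge1$ and $2\varepsilon<r<2\tau/\sqrt{n+1}$, and put $\theta=(n+1)r^2/(4\tau^2)$.
\begin{enumerate}
\item The map $j_r$ is split injective.
\item If $s\ge r/\sqrt{1-\theta}+2\varepsilon$, then the canonical map $DH_{n,r}(X)\to DH_{n,s}(X)$ has the same image as $j_s$.
\end{enumerate}
If moreover $s<2\tau/\sqrt{n+1}$, this image is isomorphic to $H_n(M)$. The same holds for $\pi_n(M,p)$ and $A_{n,r}(X,p)$, for every $p\in X$.
\end{theorem}

\begin{proof}
Let $U$ be the closed neighborhood of $M$ of radius $\tau(1-\sqrt{1-\theta})$. By Lemma \ref{lem:variance}, we can define
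\[
q=P_*\Phi:DH_{n,r}(X)\to H_n(U)\to H_n(M).
\]

\textbf{Step 1. $qj_r$ is the identity.}
We have $\varepsilon<r/2<\tau$ and $\tau\sqrt\theta<\tau$. Apply Lemma \ref{lem:segment} with $W=M$, $\pi=\rho$, $\kappa=\tau\sqrt\theta$ and $\delta'=\tau$. It shows that $\Phi j_r$, followed by the map to $H_n(M^\tau)$, is induced by the inclusion $M\subset M^\tau$. Composing with $P_*$ proves (1).

\medskip
\textbf{Step 2. The canonical map is $j_sq$.}
By Lemma \ref{lem:slide}, $\iota_r\Phi$ is the canonical map $DH_{n,r}(X)\to DH_{n,r}(U)$. On $U$ the projection $P$ is $L$-Lipschitz, with $L=1/\sqrt{1-\theta}$. So $\rho P:U\to X$ takes points at distance at most $r$ to points at distance at most $s$, and it fixes $X$. Hence the canonical map from scale $r$ to scale $s$ equals
\[
\rho_*P_*\iota_r\Phi=\rho_*\iota_{Lr}P_*\Phi=j_sq.
\]
Since $q$ is onto by Step 1, this proves (2).

\medskip
If $s<2\tau/\sqrt{n+1}$, then $j_s$ is injective by (1). The lemmas used hold for homotopy groups as well, and so does the proof.
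\end{proof}

\begin{example}\label{ex:double}
Suppose that $\varepsilon\le r/4$ and $r<\tau/\sqrt{n+1}$. Then $\theta<1/4$, so $s=2r$ satisfies both conditions on $s$. This is Theorem \ref{th:intro3}. If instead $X=M$, a class at scale $r$ agrees with a classical one already at scale $r/\sqrt{1-\theta}$. For fixed $n$ and $\tau$, this is $r+O(r^3)$.
\end{example}

In non-positive curvature, one scale serves for all dimensions.

\begin{proposition}\label{prop:npc}
Let $M$ be a closed connected Riemannian manifold of non-positive sectional curvature, and suppose that every non-contractible loop has length greater than $4r$. Then $\iota_r$ is an isomorphism on homology and on homotopy groups, in every dimension.
\end{proposition}

\begin{proof}
Loops of length at most $4r$ lift to loops in the universal cover. Hence every $(n,r)$-cube $\sigma$ lifts to an $(n,r)$-cube there, uniquely up to a deck transformation. Interpolate the lift along geodesics in the first coordinate, then in the second, and so on. Let $\hat\sigma$ be the projection of the result to $M$.

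This construction commutes with faces and preserves degeneracy. By convexity of the distance function, $\hat\sigma$ is $r$-Lipschitz in each variable. The proof of Lemma \ref{lem:slide} used nothing else, so $\iota_r\Phi$ is the identity. A sufficiently small singular cube lies in a convex ball, together with the extension of its vertices. The geodesic homotopy between the two shows that $\Phi\iota_r$ is the identity.
\end{proof}

\section{Lattices and lower bounds}\label{se:lattices}

All our lower bounds come from one observation. A lattice with short generators can have a large hole, and a discrete chain passes over such a hole.

Let $V$ be a normed space of dimension $n+1\ge2$, with a basis $v_0,\dots,v_n$ of vectors of norm at most $r$. Let $\Lambda$ be a coset of the lattice they generate. A \emph{box} is a set $B=\{x+\sum t_iv_i:0\le t_i\le m\}$, with $x\in\Lambda$ and $m$ a positive integer.

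\begin{lemma}\label{lem:box}
There is an $(n+1,r)$-chain $c$ in $\Lambda\cap B$ such that $\partial c$ lies in $\partial B$ and represents $\iota_r[\partial B]$ in $DH_{n,r}(\partial B)$.
\end{lemma}

\begin{proof}
Let $c$ be the sum of the unit lattice cubes in $B$. The extension of $\partial c$ lies in $\partial B$ and is a fundamental cycle of $\partial B$. Now apply Lemma \ref{lem:slide}.
\end{proof}

\begin{theorem}\label{th:sphere}
Let $S^n\subset\R^{n+1}$ be the unit sphere with the Euclidean distance, $n\ge1$. Then $\iota_r[S^n]\ne0$ in $DH_{n,r}(S^n)$ if and only if $r<2/\sqrt{n+1}$.
\end{theorem}

\begin{proof}
The sphere has reach $1$. So for $r<2/\sqrt{n+1}$ the class is non-zero, by Theorem \ref{th:discretization}(1) with $X=M=S^n$.

Suppose that $r\ge2/\sqrt{n+1}$. Every point of $\Lambda=r(\Z+\frac12)^{n+1}$ has norm at least $r\sqrt{n+1}/2\ge1$. Choose a box $B$ containing the closed unit ball in its interior. Radial projection onto $S^n$ is $1$-Lipschitz outside the open unit ball, and it takes $[\partial B]$ to $\pm[S^n]$. So it takes the chain of Lemma \ref{lem:box} to an $(n+1,r)$-chain in $S^n$ whose boundary represents $\pm\iota_r[S^n]$.
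\end{proof}

No other norm does better by more than a constant factor.

\begin{proposition}
Let $S$ be the unit sphere of a normed space of dimension $m=n+1\ge2$. Then $\iota_r[S]=0$ for $r\ge20/\sqrt m$.
\end{proposition}

\begin{proof}
Let $K\subset\R^m$ be the unit ball. Let $C$ be the covariance matrix of the uniform measure on $K$, and let $\omega_m$ be the volume of the Euclidean unit ball. For independent uniform points of $K$ we have $\E\det(v_0,\dots,v_n)^2=m!\det C$. Ellipsoids minimize $\det C$ for a given volume \cite{MiP}, that is,
\[
\det C\ge(\operatorname{vol}K/\omega_m)^2(m+2)^{-m}.
\]
Now use $m!\ge(m/e)^m$, $\omega_m\le(2\pi e/m)^{m/2}$ and $m+2\le2m$. We find $v_0,\dots,v_n\in K$ with
\[
|\det(v_0,\dots,v_n)|\ge\Big(\frac{\sqrt m}{2e\sqrt\pi}\Big)^m\operatorname{vol}K>\operatorname{vol}(hK),\qquad h=\frac{\sqrt m}{10}.
\]
The translates of $hK$ by the lattice generated by the $v_i$ therefore do not cover $\R^m$. So some coset of this lattice misses $hK$. After rescaling by $1/h$, the coset misses $K$ and the generators have norm at most $10/\sqrt m$. Radial projection is $2$-Lipschitz outside the open unit ball of any norm, and we conclude as in Theorem \ref{th:sphere}.
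\end{proof}

Next we consider general metric spaces. From now on in this section, the neighborhoods of a metric space $Y$ are taken in $\ell^\infty(Y)$, so that they compute its Vietoris--Rips homology.

\begin{definition}\label{def:loss}
Let $n\ge1$. The \emph{loss} $\ell_X(n)$ is the infimum of the numbers $\ell\ge1$ with the following property. For every $Y\subset X$ and every $\delta>0$, each class in the kernel of
\[
\Psi:H_n(Y^\delta)\to DH_{n,4\delta}(Y)
\]
maps to zero in $H_n(Y^{\ell\delta})$.
\end{definition}

Thus the loss measures how long a classical class can outlive its discrete image. We say that $X$ has \emph{type $p$} if there is $T\ge1$ with $\lambda_X(n,r)\le Tn^{1/p}r$ for all $n$ and $r$. Every space has type $1$, with $T=1$. By Theorem \ref{th:comparison}(2), type $p$ implies
\begin{equation}\label{eq:upper}
\ell_X(n)\le4T(n+1)^{1/p}.
\end{equation}

\begin{proposition}\label{prop:lower}
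Let $1\le p\le2$. Suppose that every finite set of rational points of $\ell_p^{n+1}$ embeds in $X$ with distortion at most $2$. Then $\ell_X(n)\ge(n+1)^{1/p}/4$.
\end{proposition}

\begin{proof}
Put $V=\ell_p^{n+1}$ and $h=(n+1)^{1/p}/2$. We may assume that $h\ge2$.

\medskip
\textbf{Step 1. The class.}
Let $\Lambda=(\Z+\frac12)^{n+1}$ and $B=[-R,R]^{n+1}$, with $R\in\Z+\frac12$ and $R\ge h+2$. Let $Z$ be the union of $\Lambda\cap B$ with a finite set of rational points of $\partial B$, chosen so that each point of $\partial B$ is at distance less than $1/2$ from $Z$. All points of $Z$ have norm at least $h$.

Rescaling $X$ does not change the loss. So we may assume that there is a bijection $\varphi:Z\to Y\subset X$ with
\[
\|x-x'\|\le d(\varphi x,\varphi x')\le2\|x-x'\|.
\]
Extend $\varphi$, one coordinate at a time, to a $2$-Lipschitz map $\varphi:V\to\ell^\infty(Y)$. Then $\varphi(\partial B)\subset Y^1$, and we put $z=\varphi_*[\partial B]\in H_n(Y^1)$.

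\medskip
\textbf{Step 2. $\Psi z=0$ in $DH_{n,4}(Y)$.}
Let $c$ be the chain of Lemma \ref{lem:box}, with $r=1$. Then $\iota_2z=[\partial(\varphi c)]$ in $DH_{n,2}(Y^1)$. The chain $\varphi c$ lies in $Y$, which is fixed by the map $\pi$ defining $\Psi$. Hence $\Psi z=\pi_*\iota_2z$ is a boundary.

\medskip
\textbf{Step 3. $z\ne0$ in $H_n(Y^{h/2})$.}
For $u\in Y^{h/2}$, let $g(u)\in V$ be the weighted average of the points $x\in Z$, with weights $\max(0,\,h/2-\|u-\varphi x\|)$. The map $g$ is continuous. Two points with positive weight are at distance less than $h$. So $g(u)$ is at distance less than $h$ from a point of $Z$, and $g(u)\ne0$.

Let $v\in\partial B$, and choose $x_0\in Z$ with $\|v-x_0\|<1/2$. If $x$ has positive weight at $\varphi v$, then
\[
\|x-x_0\|\le d(\varphi x,\varphi x_0)<h/2+1.
\]
Therefore $\|g\varphi v-v\|<h/2+3/2<\|v\|$. It follows that $g\varphi$ is homotopic to the inclusion $\partial B\to V\setminus\{0\}$. Hence $g_*z\ne0$.

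\medskip
Steps 2 and 3 give $\ell_X(n)\ge h/2$.
\end{proof}

We need three results from metric geometry. Each notion of type in them bounds a moment of the diagonals of a cube by its edges, and implies type $p$ in our sense.
\begin{itemize}
\item (Bourgain--Milman--Wolfson \cite{BMW}.) A metric space either has metric type $p$ for some $p>1$, or contains every $Q_m$ with distortion arbitrarily close to $1$.
\item (Ivanisvili--van Handel--Volberg \cite{IVV}.) A Banach space of Rademacher type $p$ has Enflo type $p$.
\item (Maurey--Pisier \cite{MP}.) If $p$ is the supremum of the Rademacher types of an infinite-dimensional Banach space, then the space contains every $\ell_p^m$ with distortion arbitrarily close to $1$.
\end{itemize}

\begin{theorem}\label{th:type}
Let $X$ be a metric space.
\begin{enumerate}
\item If the cubes $Q_m$ embed in $X$ with uniformly bounded distortion, then
\[
(n+1)/4\le\ell_X(n)\le4(n+1)\qquad\text{for all }n\ge1.
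\]
\item Otherwise, $\ell_X(n)=O(n^\alpha)$ for some $\alpha<1$.
\item If $X$ is an infinite-dimensional Banach space and $p$ is the supremum of its Rademacher types, then
\[
\lim_{n\to\infty}\frac{\log\ell_X(n)}{\log n}=\frac1p.
\]
If the supremum is attained, then $\ell_X(n)$ lies between two positive multiples of $n^{1/p}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take the three statements in turn.
\begin{enumerate}
\item An embedding of $Q_m$ with distortion $D$ is an $(m,r)$-cube, for some $r$, whose diagonals have length at least $mr/D$. So $X$ has no type $p>1$, and by \cite{BMW} it contains every $Q_m$ with distortion at most $2$. After rescaling and translating, a finite set of rational points of $\ell_1^{n+1}$ has non-negative integer coordinates. Writing these in unary embeds it isometrically in a Hamming cube. The bounds now follow from Proposition \ref{prop:lower} and \eqref{eq:upper}.
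\item By \cite{BMW}, $X$ has some type $p>1$. Apply \eqref{eq:upper}.
\item By \cite{IVV} and \eqref{eq:upper}, $\ell_X(n)=O(n^{1/q})$ whenever $X$ has Rademacher type $q$. By \cite{MP} and Proposition \ref{prop:lower}, $\ell_X(n)\ge(n+1)^{1/p}/4$.\qedhere
\end{enumerate}
\end{proof}

\begin{example}
The loss of $L_p[0,1]$ has order $n^{1/p}$ for $1\le p\le2$, and order $\sqrt n$ for $2\le p<\infty$. In a CAT(0) space, the squared diagonals of a quadrilateral sum to at most the sum of its squared sides. Enflo's induction \cite{En} then gives $\lambda_X(n,r)\le r\sqrt n$. So the loss of every subset of a CAT(0) space is at most $4\sqrt{n+1}$.
\end{example}

\section{Small scales and large scales}\label{se:limits}

In a fixed dimension, the bound $\lambda_X(n+1,r)\le(n+1)r$ is enough to identify both limits of the theory. For the small-scale limit of fundamental groups, see the earlier work of Vigolo \cite{Vi}.

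\begin{corollary}\label{cor:small}
Let $X$ be a compact metric space. Then $\varprojlim_{r\to0}DH_{n,r}(X)$ is the $n$-th \v Cech homology group of $X$, and $\varprojlim_{r\to0}A_{n,r}(X,p)$ is its $n$-th shape group. If $X$ is an absolute neighborhood retract, these limits are $H_n(X)$ and $\pi_n(X,p)$.
\end{corollary}

\begin{proof}
Embed $X$ in a Banach space. By Theorem \ref{th:comparison}, the two limits agree with $\varprojlim H_n(X^\delta)$ and $\varprojlim\pi_n(X^\delta,p)$. Since $X$ is compact, the sets $X^\delta$ are cofinal among its open neighborhoods. These limits are therefore the \v Cech and shape groups, which agree with the usual groups for absolute neighborhood retracts \cite{MS}.
\end{proof}

The coarse homology groups of \cite{BCW} are
\[
DH_{n,\infty}(X)=\varinjlim_{r\to\infty}\ \prod_{k=1}^\infty DH_{n,r}(X).
\]
Following \cite{HRY}, a decomposition $X=A\cup B$ is \emph{coarsely excisive} if for each $R$ there is $R'$ such that every point of $X$ within $R$ of both $A$ and $B$ is within $R'$ of $A\cap B$.

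\begin{corollary}\label{cor:coarse}
Let $X$ be a subset of a normed space.
\begin{enumerate}
\item $DH_{n,\infty}(X)\simeq\varinjlim_{\delta\to\infty}\prod_{k=1}^\infty H_n(X^\delta)$, naturally for inclusions of subsets.
\item A coarsely excisive decomposition $X=A\cup B$ gives a long exact sequence
\[
\cdots\to DH_{n,\infty}(A\cap B)\to DH_{n,\infty}(A)\oplus DH_{n,\infty}(B)\to DH_{n,\infty}(X)\to\cdots .
\]
\item A finitely generated group $\Gamma$, with a word metric, has type $FP_m$ if and only if $DH_{n,\infty}(\Gamma)=0$ for $1\le n<m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) follows by applying Theorem \ref{th:comparison} in each factor.

For (2), take the Mayer--Vietoris sequences of the open covers $X^\delta=A^\delta\cup B^\delta$. Products and direct limits of exact sequences of abelian groups are exact. It remains to compare $A^\delta\cap B^\delta$ with the neighborhoods of $A\cap B$. This set contains $(A\cap B)^\delta$. Conversely, each of its points is within $\delta$ of a point of $A$ which is within $2\delta$ of $B$. So it is contained in $(A\cap B)^{\delta'}$ for some $\delta'$, and the two systems have the same limit.

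For (3), observe that the group in (1) vanishes if and only if for each $\delta$ some map $H_n(X^\delta)\to H_n(X^{\delta'})$ is zero. Indeed, if there is no such $\delta'$, choose $z_k\in H_n(X^\delta)$ which survives to $\delta+k$. The sequence $(z_k)$ is then non-zero in the limit. The converse is clear. In $\ell^\infty(\Gamma)$, the sets $\Gamma^\delta$ have the homology of the Rips complexes of $\Gamma$. So the condition for $1\le n<m$ is Brown's criterion for type $FP_m$ \cite{Br}.
\end{proof}

\section{Conclusions and Open Problems}

We have shown that the gap between discrete and classical homology is governed by metric type, and we have found the optimal order of the scale in the discretization theorem. Our sharpness results use spaces whose dimension grows with $n$. We have not settled the corresponding question for a single manifold, which is the first of the problems below.

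\begin{enumerate}
\item Fix a closed Riemannian manifold $M$. Is there $C$ such that, for all small $r$, the image of $DH_{n,r}(M)\to DH_{n,Cr}(M)$ is $H_n(M)$ for every $n$ at once? Proposition \ref{prop:npc} gives this in non-positive curvature. We do not know the answer for $S^2$.
\item Theorem \ref{th:discretization}(2) uses two scales. In which dimensions is $\iota_r:H_n(M)\to DH_{n,r}(M)$ itself onto?
\item For a general metric space, the loss can be much smaller than the bound given by $\lambda_X$. Which intrinsic quantity determines its order?
\item Corollary \ref{cor:coarse} relates the coarse groups to Rips complexes. The comparison with asymptotic cones and asymptotic dimension, also proposed in \cite{BCW}, is not addressed here.
\end{enumerate}

\end{document}
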